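\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\wt}{\widetilde}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tors}{\mathrm{torsion}}
\renewcommand{\setminus}{\smallsetminus}

\title{Knots in many Seifert fibered spaces are determined by their complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the oriented knot complement conjecture for large classes of aspherical Seifert fibered spaces with orientable base. They include all such spaces with positive first Betti number, all those in which one prime divides eight of the multiplicities, and all homology spheres with positive Fintushel--Stern invariant. To our knowledge, these give the first rational homology spheres other than L-spaces in which every knot is known to be determined by its complement. We apply this to closed geodesics on hyperbolic orbifolds.
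\end{abstract}

\maketitle

\section{Introduction}

Suppose that two knots in a closed oriented 3-manifold $Y$ have exteriors that are homeomorphic, preserving orientation, and have incompressible boundary. The \emph{oriented knot complement conjecture} \cite[1.81(D)]{Kirby}, \cite[Conjecture 6.2]{Gordon} predicts that an orientation-preserving homeomorphism of $Y$ carries one knot to the other. Gordon and Luecke \cite{GL} proved it for $\mathbb S^3$, Gabai \cite{Gabai} for $\mathbb S^2\times\mathbb S^1$ and torus bundles, and Cremaschi and Yarmola \cite{CY} for circle bundles over surfaces of genus at least two.

The methods of \cite{Gabai,CY} need non-separating surfaces. Most Seifert fibered spaces over the sphere have none, and most are not L-spaces either. Our main result reaches these manifolds. We write $\cong^+$ for orientation-preserving homeomorphism.

\begin{thm}\label{main}
Let $Y$ be a closed, oriented, aspherical Seifert fibered space with orientable base and singular fibres of multiplicities $a_1,\dots,a_k$. Assume one of the following.
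\begin{enumerate}[label=(\alph*)]
\item $b_1(Y)>0$.
\item Some prime divides at least eight of the $a_i$.
\item $Y$ is an integer homology sphere with Fintushel--Stern invariant $R(a_1,\dots,a_k)>0$.
\item $Y$ is an integer homology sphere, the intersection form of its negative definite plumbing is not diagonalizable over $\Z$, and there are no three distinct indices with $2\mid a_i$, $3\mid a_j$ and $5\mid a_l$.
\end{enumerate}
Let $M$ be a compact oriented 3-manifold whose boundary is a torus. If $M(r)\cong^+M(s)\cong^+Y$ for two different slopes $r$ and $s$, then $M$ is the exterior of an unknot in $Y$.
\end{thm}

\begin{cor}\label{cor}
For $Y$ as in Theorem \ref{main}, two knots in $Y$ have orientation-preservingly homeomorphic exteriors if and only if an orientation-preserving homeomorphism of $Y$ takes one to the other.
\end{cor}

Case (a) contains the main theorem of \cite{CY}, with a different proof. The principal new cases are (b), (c) and (d). By Neumann and Zagier \cite{NZ}, $R=2b-3$, where $-b$ is the central weight of the negative definite plumbing. So (c) omits only the central weight $-1$. It includes $\Sigma(2,3,11)$, every aspherical $\Sigma(p,q,pqn-1)$, and examples with any number of singular fibres. No aspherical Seifert homology sphere is an L-space \cite{Eft}.

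We do not settle the conjecture for all Seifert fibered spaces. For example, $\Sigma(2,3,7)$ and $\Sigma(2,5,7)$ are not covered.

The closest earlier results in rational homology spheres restrict the knot, or assume that $Y$ is an L-space, or both. They treat:
\begin{itemize}
\item knots with Seifert fibered exterior \cite{Rong}, and non-hyperbolic knots in atoroidal Seifert fibered spaces \cite{Mat};
\item knots in L-space homology spheres \cite{Rav,Gai,Lid}, null-homologous knots in L-spaces, and some of the knots in $\Sigma(2,3,7)$ \cite{Gai};
\item knots in certain homology lens spaces \cite{IS};
\item null-homotopic knots, when the $SU(2)$ representations of $\pi_1(Y)$ are non-degenerate \cite{DL}.
\end{itemize}
For the related cosmetic surgery conjecture in $\mathbb S^3$, see \cite{DLM} and the proof announced in \cite{OAI}. For examples with boundary where the analogous statement fails, see \cite{Ren}.

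Like Lidman \cite{Lid}, we view the surgery as a definite cobordism from $Y$ to itself and use gauge theory to find a representation of its fundamental group. That is enough in the Poincar\'e sphere, where $\pi_1$ is finite. Here the main work is to pass from one representation that kills the knot to a null-homotopy of the knot. We do this with signature defects, which go back to \cite{APS} and were applied to cosmetic surgery in \cite{BL}, and with a Hopf invariant that detects the fibre. The last step combines the holonomy perturbations of Kronheimer and Mrowka \cite{KM04} with a signature argument, which replaces the non-degeneracy hypothesis of Daemi and Lidman \cite{DL}.

\medskip
\noindent\textbf{Applications to knots in tangent bundles.}
A primitive closed geodesic $\gamma$ on a hyperbolic 2-orbifold $O$ has a \emph{canonical lift} $\widehat\gamma$, the corresponding closed orbit of the geodesic flow on the unit tangent bundle $UT(O)$. For surfaces, the next statement is due to Rodr\'iguez-Migueles \cite{RM} under a homological hypothesis and to \cite{CY} in general.

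\begin{thm}\label{geod}
Let $O$ be a closed orientable hyperbolic 2-orbifold. Assume that $O$ has positive genus, or that some prime divides the orders of eight of its cone points. Then $UT(O)\setminus\widehat\gamma_1\cong^+UT(O)\setminus\widehat\gamma_2$ if and only if a homeomorphism of $O$ takes the free homotopy class of $\gamma_1$ to that of $\gamma_2$ or of its reverse.
\end{thm}

\noindent\textbf{Organization.}
Section \ref{bkg} fixes notation and states the results that we quote. Section \ref{covers} gives a criterion for the knot to be null-homotopic, and Section \ref{find} verifies it. Section \ref{null} treats null-homotopic knots and completes the proof of Theorem \ref{main}. Section \ref{app} proves Theorem \ref{geod}.

\section{Background}\label{bkg}

\subsection*{Seifert fibered spaces}
Throughout, $Y$ is closed, oriented, aspherical and Seifert fibered over an orientable base. The regular fibre $t$ is central in $\pi_1(Y)$, and $\Gamma=\pi_1(Y)/\langle t\rangle$ is the orbifold group of the base. The loops $x_i$ around the singular fibres satisfy
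\[
x_i^{a_i}=t^{-\beta_i},\qquad \gcd(a_i,\beta_i)=1 .
\]
Let $V$ be the mapping cylinder of the fibration. It is an orbifold disk bundle with boundary $Y$, and its singular points are cones on lens spaces $L_i$ of order $a_i$. The base has self-intersection $e\in\Q$ in $V$, the \emph{Euler number} of $Y$. If $V^\circ$ is $V$ with the cones removed, then $\pi_1(V^\circ)=\Gamma$.

A finite quotient $G$ of $\Gamma$ gives a cover $Y_G$ with Euler number $|G|e$. If $e\neq0$, then $t$ is torsion in homology, and $H^1(Y_G;\Z)$ is the first cohomology of the surface underlying the base of $Y_G$. It therefore carries a unimodular symplectic form. Finally, $b_1(Y)>0$ exactly when the base has positive genus or $e=0$.

\subsection*{Traces}
Let $W$ be a cobordism between closed connected 3-manifolds, built from $m$ two-handles, and suppose that $\sigma(W)=-m$. The intersection form is non-degenerate on the image of $H^2(W,\partial W;\R)$ in $H^2(W;\R)$. The dimension of this image is at most $m$ minus the rank of the span of the attaching circles in homology. Applying this at both ends, we obtain:
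\begin{itemize}
\item the form on this image is negative definite;
\item the inclusion of either end induces an isomorphism on $H_1/\tors$ and on $H^1(\,\cdot\,;\Z)$.
\end{itemize}
Both ends also surject onto $\pi_1(W)$.

\begin{defin}
A \emph{negative trace} is such a cobordism $W$ from $Y$ to a second copy $Y'$ of the oriented manifold $Y$. We put primes on objects that belong to $Y'$.
\end{defin}

Stacking negative traces gives a negative trace.

\begin{lem}\label{trace}
Let $M$, $r$ and $s$ be as in Theorem \ref{main}. After possibly exchanging $r$ and $s$, there is a negative trace $W$ from $M(r)$ to $M(s)$ with the following properties. The core $K$ of $M(r)$ is an attaching circle. The group $\pi_1(W)$ is the quotient of $\pi_1$ of either end by the normal closure of its core. Moreover, $W$ contains $m-1$ spheres with a non-degenerate intersection matrix.
\end{lem}

\begin{proof}
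Let $\lambda$ be the rational longitude of $M$. Since $b_1(M(\lambda))$ exceeds $b_1$ of every other filling, $\lambda\ne r,s$. Fix a framing of $K$, and let $x,x_0\in\Q$ be the surgery coefficients of $s$ and $\lambda$. The sign of $x-x_0$ records the cyclic order of $r,s,\lambda$, so we may assume $x<x_0$. Write
\[
x=k_1-\cfrac1{k_2-\cfrac1{\ddots-\cfrac1{k_m}}},\qquad k_2,\dots,k_m\le-2,
\]
and attach handles along $K$ and a chain of meridians, with framings $k_1,\dots,k_m$. The last $m-1$ handles give a negative definite chain of spheres. Its rational orthogonal complement contains a class of square $x-x_0<0$. Hence $\sigma(W)=-m$. Finally, $\pi_1(W)$ is $\pi_1(M)$ modulo the normal closure of $\pi_1(\partial M)$.
\end{proof}

\subsection*{Results from gauge theory}
A class $w\in H_1(Z;\Z/2)$ in a closed oriented 3-manifold is \emph{admissible} if it has odd intersection with some closed oriented surface. We write $I^w(Z)$ for instanton Floer homology and $I^\#(Z,w)$ for its framed version, both over $\C$.

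\begin{fact}\label{nonvan}
If $Z$ is irreducible and $w$ is admissible, then $I^w(Z)\ne0$ \cite[Theorem 7.21]{KM10}. For admissible $w$, the groups $I^w(Z)$ and $I^\#(Z,w)$ vanish together. The framed group of a connected sum is the tensor product of the framed groups of the summands, and $I^\#(Z,0)\ne0$ if $b_1(Z)=0$ \cite{Sca}.
\end{fact}

Let $M$ be the exterior of a null-homologous knot, with meridian $\mu$, longitude $\lambda$ and a Seifert surface $F$. Let $Y_0=M(\lambda)$, with core $K_0$. Let $\delta\subset M$ be a possibly empty link with $\delta\cdot F$ even. A \emph{$\delta$-representation} is a homomorphism $\rho:\pi_1(M\setminus\delta)\to SU(2)$ that sends the meridians of $\delta$ to $-1$. Let $\mathcal P_\delta\subset\R^2$ be the closed set of pairs $(\alpha,\beta)$ for which some $\delta$-representation has
\[
\rho(\mu)=\operatorname{diag}(e^{i\alpha},e^{-i\alpha}),\qquad \rho(\lambda)=\operatorname{diag}(e^{i\beta},e^{-i\beta}).
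\]

\begin{fact}\label{pillow}
Let $g$ be a smooth, odd, $2\pi$-periodic function with $|g|<\pi$. If the graph $\beta=\pi+g(\alpha)$ misses $\mathcal P_\delta$, then $I^{K_0+\delta}(Y_0)=0$.
\end{fact}

This is the holonomy perturbation argument of \cite{KM04}; see also \cite{LPZ}. The perturbation is supported near $K_0$, so the argument does not depend on the ambient manifold. The perturbed flat connections are the $\delta$-representations on the graph. Abelian $\delta$-representations have $\beta\in2\pi\Z$, so no reducibles appear as $g$ is scaled to zero.

\begin{fact}[{Taubes \cite[Theorem 1.4]{Taubes}}]\label{taubes}
Suppose a homology sphere $Y$ bounds a simply connected, negative definite, smooth 4-manifold with non-diagonalizable form. If $W$ is a negative definite cobordism from $Y$ to $Y$ with $H_1(W;\Z)=0$, then $\pi_1(W)$ has a non-trivial $SU(2)$ representation.
\end{fact}

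\begin{fact}[Ni \cite{Ni}, after Hom and Lidman \cite{HL}]\label{propR}
Zero surgery on a non-trivial null-homotopic knot in an irreducible closed oriented 3-manifold has no $\mathbb S^2\times\mathbb S^1$ summand.
\end{fact}

We will also use the Fintushel--Stern theory of instantons on orbifolds, which we recall in the proof of Proposition \ref{casec}.

\section{Finite covers of a negative trace}\label{covers}

\noindent\textbf{Proof outline.}
The knot dies in $\pi_1(W)$, so we want to show that $\pi_1(W)$ is large. Suppose a finite cover of $W$ looks the same at both ends. A signature count shows that it is again definite. Cup products in this cover then show that the fibre has infinite order in $\pi_1(W)$, and hence that all cone points survive. This starts an infinite tower of definite covers, in each of which the knot lifts. So the knot is null-homotopic. The difficulty is to find the first cover, and that is done in Section \ref{find}.

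\medskip
In this section $W$ is a negative trace with $m$ handles, and $e\neq0$. A finite quotient $G$ of $\pi_1(W)$ gives a connected cover $W_G$, with connected ends $Y_G$ and $Y'_G$ and with $m|G|$ handles.

\begin{defin}
A finite quotient $G$ of $\pi_1(W)$ is \emph{balanced} if it kills $t$ and $t'$, and for each $i$ the images of $x_i$ and $x_i'$ have the same order $d_i$. It is \emph{faithful} if moreover $d_i=a_i$ for all $i$. Its \emph{genus} is the genus of the base of $Y_G$.
\end{defin}

If $G$ is faithful, then $Y_G$ and $Y'_G$ are circle bundles. Their bases have positive genus because $Y$ is aspherical.

\begin{lem}\label{sign}
If $G$ is balanced, then $\sigma(W_G)=-m|G|$.
\end{lem}

\begin{proof}
Cap off the two ends to form $Z=V^\circ\cup W\cup-V^\circ$. Since $G$ kills $t$ and $t'$, the cover extends to a cover $Z_G$ of $Z$. The boundary of $Z$ is the union of the pairs $-L_i\sqcup L_i$. By \cite{APS}, the difference $\sigma(Z_G)-|G|\sigma(Z)$ is a sum of invariants of the covers induced on the boundary components, and these invariants change sign with the orientation. Over each member of the $i$-th pair, the induced cover consists of $|G|/d_i$ copies of the connected $d_i$-fold cover. So the terms cancel, and $\sigma(Z_G)=|G|\sigma(Z)$.

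The two caps have opposite signatures, $\pm\operatorname{sign}(e)$ in $Z$ and $\pm\operatorname{sign}(|G|e)$ in $Z_G$. Novikov additivity gives $\sigma(W_G)=|G|\sigma(W)$.
\end{proof}

Now let $G$ be any finite quotient that kills $t$ and $t'$. The symplectic forms of the two bases pull back to alternating forms $\omega$ and $\omega'$ on $H^1(W_G;\R)$.

\begin{lem}\label{hopf}
For $\alpha,\beta\in H^1(W_G;\R)$, the class $\alpha\cup\beta$ vanishes on $\partial W_G$, and its self-intersection is
\[
(\alpha\cup\beta)^2=\varepsilon\,\frac{\omega(\alpha,\beta)^2-\omega'(\alpha,\beta)^2}{|G|e},
\]
where the sign $\varepsilon$ depends only on conventions.
\end{lem}

\begin{proof}
Represent $\alpha$ and $\beta$ by closed 1-forms that near each end are pulled back from the base. Let $\theta$ be a connection form on $Y_G$ with $\int_t\theta=1$, so that $d\theta$ is a form on the base with integral $\pm|G|e$. Near $Y_G$ we have $\alpha\wedge\beta=d\eta$, where
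\begin{equation}\label{eta}
\eta=\pm\frac{\omega(\alpha,\beta)}{|G|e}\,\theta+(\text{a form from the base}).
\end{equation}
Hence $\int_{Y_G}\eta\wedge d\eta=\pm\,\omega(\alpha,\beta)^2/(|G|e)$, with a universal sign. The same holds at $Y'_G$, which has the same Euler number.

Cut off $\eta$ and $\eta'$ near the ends. Then $\alpha\wedge\beta-d\eta-d\eta'$ is a compactly supported representative of $\alpha\cup\beta$. As $(\alpha\wedge\beta)^2=0$ pointwise, Stokes' theorem gives the formula.
\end{proof}

\begin{prop}\label{criterion}
Suppose there are a finite quotient $G$ that kills $t$ and $t'$, and classes $\alpha,\beta\in H^1(W_G;\R)$, such that
\begin{equation}\label{star}\tag{$*$}
\alpha\cup\beta=0,\qquad \omega(\alpha,\beta)=\pm\,\omega'(\alpha,\beta)\ne0 .
\end{equation}
Then the attaching circles of $W$ are null-homotopic in $Y$.
\end{prop}

\begin{proof}
\textbf{Step 1: the fibre survives.}
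Write $\alpha\wedge\beta=d\zeta$ on $W_G$. The triple $(\alpha,\beta,\zeta)$ defines a flat connection with values in the real Heisenberg group. On $Y_G$ the form $\zeta-\eta$ is closed, so it integrates to zero over the torsion class $t$. By \eqref{eta}, the holonomy along $t$ is the central element $\pm\omega(\alpha,\beta)/(|G|e)$, which is non-zero. By \eqref{star}, the holonomy along $t'$ is this element or its inverse.

Let $N$ be the quotient of $\pi_1(W)$ by the intersection of the conjugates of the kernel of the holonomy. It is finitely generated and virtually nilpotent. Both $t$ and $t'$ are central in $\pi_1(W)$, because both ends surject. So $t'=t^{\pm1}$ in $N$, and $t$ has infinite order in $N$.

\textbf{Step 2: the cone points survive.}
If $x_i^d=t^j$ in $N$, then $t^{ja_i}=t^{-\beta_id}$, so $a_i$ divides $d$. Thus $x_i$ has order $a_i$ in $N/\langle t\rangle$, and so does $x_i'$. This group is residually finite. Hence $\pi_1(W)$ has a faithful finite quotient $G_0$.

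\textbf{Step 3: the tower.}
Suppose that $G_j$ is faithful, and let $\Sigma_j$ be the base of $Y_{G_j}$. By Lemma \ref{sign},
\[
H_1(W_{G_j})/\tors\;\cong\;H_1(Y_{G_j})/\tors\;\cong\;H_1(\Sigma_j).
\]
The kernel of $\pi_1(W_{G_j})\to H_1(\Sigma_j;\Z/2)$ is therefore characteristic, and so it is normal in $\pi_1(W)$. Let $G_{j+1}$ be the quotient of $\pi_1(W)$ by this kernel. It kills $t$ and $t'$, which are torsion in homology, and it surjects onto $G_j$. So it is faithful, and $\Sigma_{j+1}$ is the mod 2 homology cover of $\Sigma_j$.

Surface groups are residually finite 2-groups, so $\bigcap_j\pi_1(\Sigma_j)=1$ in $\Gamma$. An attaching circle dies in every $G_j$, so it is a power of $t$ in $\pi_1(Y)$. It dies in $N$ as well, so the power is zero.
\end{proof}

\begin{cor}\label{balanced}
If $\pi_1(W)$ has a balanced finite quotient of positive genus, then the attaching circles of $W$ are null-homotopic in $Y$.
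\end{cor}

\begin{proof}
By Lemma \ref{sign}, the form on $W_G$ is definite, and $H^1(W_G;\Z)$ maps isomorphically to $H^1$ of each end. Thus $\omega$ and $\omega'$ are unimodular forms on a non-zero lattice. By Lemma \ref{hopf}, the function $\omega^2-\omega'^2$ does not change sign. Exchanging the names of the forms if necessary, $|\omega'(\alpha,\beta)|\le|\omega(\alpha,\beta)|$ for all real $\alpha,\beta$.

It follows that $\omega'(\alpha,\cdot)$ is a multiple of $\omega(\alpha,\cdot)$ for every $\alpha$. Hence $\omega'=\kappa\omega$ for a constant $\kappa$, and unimodularity gives $\kappa=\pm1$. Every class $\alpha\cup\beta$ now has square zero, so it vanishes by definiteness. Any pair with $\omega(\alpha,\beta)\neq0$ satisfies \eqref{star}.
\end{proof}

\section{Finding the first cover}\label{find}

We now let $W$ and $K$ be as in Lemma \ref{trace}. In each case of Theorem \ref{main}, we show that $K$ is null-homotopic.

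\begin{prop}\label{casea}
If $b_1(Y)>0$, then $K$ is null-homotopic.
\end{prop}

\begin{proof}
If $e\ne0$, the base has positive genus, and Corollary \ref{balanced} applies to the trivial quotient.

Let $e=0$. Give $Y$ and $Y'$ the same metric, modelled on $\mathbb H^2\times\R$ or on $\R^3$. Suppose $G$ is a finite quotient of $\pi_1(W)$ for which $Y_G$ and $Y'_G$ are products of a surface and a circle. We claim that their $\eta$-invariants vanish. A flat 3-torus has an orientation-reversing isometry. In the other geometry the cover is a flat circle bundle. Deforming its holonomy joins it to a Riemannian product through conformally flat metrics, and this does not change $\eta$. The product has an orientation-reversing isometry, which proves the claim.

Since $\eta(Y)=\eta(Y')$, the signature theorem of \cite{APS} gives $\sigma(W_G)=|G|\sigma(W)$. Hence $H_1(W_G)/\tors\cong H_1(Y_G)$. As in Step 3 above, the mod 2 homology cover of $Y_G$ extends to a regular cover of $W$, whose ends are again products.

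To start this induction, note that $Y$ fibers over the circle with monodromy of finite order $n$, and take $G=(H_1(W)/\tors)\otimes\Z/n$. The groups $\pi_1(Y_G)$ in the resulting tower have trivial intersection, and each contains $K$.
\end{proof}

In the next case the first cover need not be balanced, since $K$ may kill a cone point at one end. We verify \eqref{star} directly.

\begin{prop}\label{caseb}
If a prime $p$ divides eight of the $a_i$, then $K$ is null-homotopic.
\end{prop}

\begin{proof}
By Proposition \ref{casea}, we may assume that $Y$ is a rational homology sphere.

\textbf{Step 1: the cover.}
A homomorphism $\Gamma\to\Z/p$ is a choice of values on the $x_i$ with $p\mid a_i$, with sum zero. Those that kill $K$ form a space of dimension at least six. So one of them is non-zero on $n\ge6$ of the $x_i$. It defines a quotient $G=\Z/p$ of $\pi_1(W)$.

The base of $Y_G$ is a cyclic cover of the sphere with $n$ branch points. Hence $H=H^1(Y_G;\Z)$ is a projective module of rank $n-2\ge4$ over $\mathcal O=\Z[e^{2\pi i/p}]$. The submodule $A=H^1(W_G;\Z)$ is the annihilator of the lifts of $K$, which form one $G$-orbit. So $A$ is saturated in $H$ with corank at most one, and $\rk A\geq3$.

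If $t'$ survived in $G$, then $Y'_G$ would be a rational homology sphere, contradicting $A\neq0$. So $G$ kills $t'$. In the same way as before, $A$ is saturated with corank at most one in $H'=H^1(Y'_G;\Z)$. In particular,
\begin{equation}\label{half}
2\rk A>\rk H,\qquad 2\rk A>\rk H'.
\end{equation}

\textbf{Step 2: the two forms are proportional.}
Fix a non-trivial character $\psi$ of $G$. For $\alpha=\alpha_1+i\alpha_2$ in the $\psi$-eigenspace of $A\otimes\C$, put
\[
h(\alpha)=\omega(\alpha_1,\alpha_2),\qquad h'(\alpha)=\omega'(\alpha_1,\alpha_2).
\]
These are Hermitian forms. The form $h$ is the restriction of a non-degenerate form to a subspace of codimension at most one and dimension at least three. So it has rank at least four as a real quadratic form.

The class $\alpha_1\cup\alpha_2$ is $G$-invariant, so it comes from $H^2(W;\R)$. It vanishes on the $m-1$ spheres of Lemma \ref{trace}. It therefore equals $q(\alpha)z$, where $z$ is a fixed class of negative square and $q$ is a real quadratic form. Lemma \ref{hopf} gives an identity of real polynomials
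\begin{equation}\label{poly}
(h-h')(h+h')=c\,q^2,
\end{equation}
where $c\ne0$ does not depend on $\psi$.

If $q=0$, then $h'=\pm h$. Otherwise $q$ is irreducible: if it were a product of two linear forms, then $h\pm h'$ would be polynomials in those forms, and $h$ would have rank at most two. So both factors in \eqref{poly} are multiples of $q$. In all cases $h'=\kappa_\psi h$ for some $\kappa_\psi\in\R$. By \eqref{poly}, either $|\kappa_\psi|\le1$ for all $\psi$, or $|\kappa_\psi|\ge1$ for all $\psi$.

\textbf{Step 3: integrality.}
Both $\omega$ and $\omega'$ are integral on $A$. So the $\kappa_\psi$ are the conjugates of an element $\kappa\in\mathcal O\otimes\Q$ with $\omega'=\omega(\kappa\,\cdot,\cdot)$. The fractional ideal $\{\xi:\omega(\xi A,A)\subset\Z\}$ contains $\mathcal O$ and $\kappa$. If it were larger than $\mathcal O$, it would contain $\mathfrak p^{-1}$ for some prime ideal $\mathfrak p$. Then $\mathfrak p^{-1}A/A$ and $A/\bar{\mathfrak p}A$ would be orthogonal under the perfect pairing
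\[
\mathfrak p^{-1}H/H\times H/\bar{\mathfrak p}H\to\Q/\Z ,
\]
which contradicts \eqref{half}. Hence $\kappa\in\mathcal O$.

By \eqref{half}, $\omega'\ne0$ on $A$, so $\kappa\neq0$. The same argument in $H'$ gives $\kappa^{-1}\in\mathcal O$. Thus $\prod_\psi|\kappa_\psi|=1$, and so every $\kappa_\psi$ is $\pm1$. Now \eqref{poly} gives $q=0$. Any $\alpha$ with $h(\alpha)\ne0$ yields a pair $\alpha_1,\alpha_2$ that satisfies \eqref{star}, and Proposition \ref{criterion} applies.
\end{proof}

If $Y$ is an integer homology sphere, it has no abelian covers, and we obtain the first cover from a flat connection. In this case the $a_i$ are pairwise coprime, $k\ge3$, and $H_1(W)=0$. Put $a=a_1\cdots a_k$. Reversing all orientations and exchanging $r$ and $s$ if necessary, we may assume that $e=-1/a$. The image of a non-trivial representation of $\pi_1(Y)$ in $SO(3)$ is perfect, so it has trivial centralizer. Hence every such representation kills $t$.

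\begin{prop}\label{casec}
If $Y$ is an integer homology sphere with $R(a_1,\dots,a_k)>0$, then $K$ is null-homotopic.
\end{prop}

\begin{proof}
Let $X$ be the orbifold $V\cup W$ with a cylindrical end attached along $Y'$. It is negative definite, and the complement of its singular points has $H_1=0$. The orbifold line bundle $L$ on $V$ that is dual to the base has $c_1(L)^2=-1/a$, and its isotropy at each singular point is faithful. Extend $L$ trivially over $X$.

Let $\mathcal M$ be the moduli space of anti-self-dual connections on the $SO(3)$ bundle $L\oplus\R$ that are asymptotic to the trivial connection and have energy $-p_1=1/a$. Its expected dimension is $R>0$. A reducible point corresponds, up to sign, to a class $jc_1(L)+w$ with $w\in H^2(W;\Z)$ and $j^2/a+|w^2|=1/a$. So there is exactly one. The argument of Fintushel and Stern \cite{FS} now shows that $\mathcal M$ is not compact; see \cite{Fur,HK} for the setting with cylindrical ends.

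Take a sequence in $\mathcal M$ with no convergent subsequence. A bubble costs energy at least $\min_i1/a_i>1/a$, so there are no bubbles. A subsequence therefore converges on compact sets to an anti-self-dual connection $B$ on $L\oplus\R$, with energy less than $1/a$. This connection has a flat limit on $Y'$ \cite{MMR}, and the limit extends over a copy of $-V$. So the energy of $B$ is $-p_1$ of a bundle on the closed orbifold $V\cup W\cup-V$, and lies in $\frac1a\Z$. Hence $B$ is flat.

We obtain a representation $\pi_1(W)\to SO(3)$ that kills $t$ and $t'$. It sends $x_i$ to a rotation by $2\pi l_i/a_i$ with $l_i$ prime to $a_i$, and $x_i'$ to a rotation by some angle $2\pi l'_i/a_i$. Modulo $\Z$, the number $p_1$ is the sum of the Chern--Simons invariants of the links of the singular points. Thus
\[
0=p_1\equiv\sum_i\frac{u_i\,(l_i^2-l_i'^2)}{a_i}\pmod\Z ,
\]
where $u_i$ is a unit modulo $a_i$ that depends only on $L_i$. As the $a_i$ are pairwise coprime, $l_i'^2\equiv l_i^2\pmod{a_i}$. So $x_i'$ also has order $a_i$ in the image.

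The image is a finitely generated linear group, so it is residually finite. Hence $\pi_1(W)$ has a faithful finite quotient, and Corollary \ref{balanced} applies.
\end{proof}

\begin{prop}\label{cased}
Under hypothesis (d) of Theorem \ref{main}, $K$ is null-homotopic.
\end{prop}

\begin{proof}
Stack $a$ copies of $W$. By Fact \ref{taubes}, the fundamental group of the stack has a non-trivial representation in $SU(2)$. Since the group is perfect, the induced representation in $SO(3)$ is also non-trivial. Each of the $a+1$ copies of $Y$ surjects onto its image $J$. On each copy, record the orders $(d_1,\dots,d_k)$ of the $x_i$ in $J$. There are at most $a$ possible lists, so two copies have the same one. The part $W'$ of the stack between these copies is a negative trace with $K$ as an attaching circle.

If $J$ were finite, it would be $A_5$, the only non-trivial perfect finite subgroup of $SO(3)$. At least three of the $d_i$ exceed one, and they are pairwise coprime. So three of them would be $2$, $3$ and $5$, which (d) excludes. Hence $J$ is infinite, and the sphere with cone points of orders $d_i$ has non-positive Euler characteristic. A finite quotient of $J$ that preserves these orders at both ends is a balanced quotient of $\pi_1(W')$ of positive genus. Apply Corollary \ref{balanced} to $W'$.
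\end{proof}

\section{Null-homotopic knots}\label{null}

\begin{prop}\label{nullprop}
Let $K$ be a null-homotopic knot in an aspherical Seifert fibered space $Y$. If a non-trivial surgery on $K$ yields $Y'\cong^+Y$, then $K$ is the unknot.
\end{prop}

\begin{proof}
Let $M$ be the exterior of $K$, and put $\pi=\pi_1(Y)$. Comparing first homology, the slope is $\mu+n\lambda$ with $n\neq0$. Reversing the orientation if necessary, $n>0$. A null-homotopy of $K$ gives a relation
\begin{equation}\label{rel}
\lambda=\prod_j g_j\,\mu^{\epsilon_j}g_j^{-1}\quad\text{in }\pi_1(M),\qquad\sum_j\epsilon_j=0 .
\end{equation}
It also gives a class $F\in H_2(M,\partial M)$ with boundary $\lambda$. Let $\widehat F\in H_2(Y_0)$ be the capped-off class, and put $\ell=\sum_j\epsilon_jg_j\in\Z[\pi]$. The universal cover of $Y$ is $\R^3$. The preimage of $M$ in it has first homology $\Z[\pi]\wt\mu$, and $\wt\lambda=\ell\,\wt\mu$. Thus $\ell$ is the equivariant self-linking number of $K$. In particular, it is self-adjoint.

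\textbf{Step 1: $1+n\ell$ is positive definite in every representation $\pi\to SO(3)$.}
Let $U$ be the cobordism from $Y$ to $Y'$ given by $n$ handles with framing $+1$, attached along parallel copies of $K$. Then $\sigma(U)=n$, and $U$ retracts to $Y$. The resulting map $Y'\to Y$ has degree one, and it is an isomorphism on $\pi_1$ because $\pi$ is Hopfian. So it is homotopic to an orientation-preserving homeomorphism \cite{Wal,Sco}.

Glue the ends of $U$ by this homeomorphism. Every representation $\pi\to SO(3)$ extends over the resulting closed manifold. By the index theorem and Novikov additivity, the twisted signature of $U$ is $3n$. Modulo classes from the boundary, the twisted intersection form of $U$ is the $n\times n$ block matrix with $1+\ell$ on the diagonal and $\ell$ elsewhere. It has size $3n$, so it is positive definite. Restricting it to vectors with $n$ equal blocks proves Step 1.

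\textbf{Step 2: $I^w(Y_0)=0$ whenever $w\cdot\widehat F$ is odd.}
Write $w=K_0+\delta$ with $\delta\cdot F$ even. The null-homotopy meets $\delta$ an even number of times, so \eqref{rel} holds in every $\delta$-representation $\rho$. Hence $\rho(\mu)=\pm1$ implies $\rho(\lambda)=1$. If $\rho(\mu\lambda^n)=\pm1$, then $\Ad\rho$ factors through $\pi_1(Y')$, in which $\mu$ is trivial by Step 1. So again $\rho(\mu)=\pm1$ and $\rho(\lambda)=1$. Therefore $\mathcal P_\delta$ meets the lines
\[
\alpha=0,\qquad\alpha=\pi,\qquad\alpha+n\beta=\pi
\]
only where $\beta\in2\pi\Z$. (In this step, $\pi$ used as a number has its usual meaning.)

We claim that a punctured neighborhood of $(\pi,0)$ contains no point of $\mathcal P_\delta$ in the sector $\alpha\le\pi\le\alpha+n\beta$. Otherwise, there is a convergent sequence $\rho_i\to\rho$ with
\[
\rho_i(\mu)=-\exp(u_i),\qquad\rho_i(\lambda)=\exp(\kappa_iu_i),\qquad 0\ne u_i\to0,\qquad \kappa_iu_i\to0,\qquad1+n\kappa_i\le0 .
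\]
The limit $\Ad\rho$ is a representation of $\pi_1(Y)$, and \eqref{rel} gives $\kappa_iu_i=\Ad\rho(\ell)\,u_i+o(|u_i|)$. So a subsequence of the $\kappa_i$ converges to an eigenvalue $\kappa$ of $\Ad\rho(\ell)$ with $1+n\kappa\le0$. This contradicts Step 1.

Consider the following path. It runs from $(0,\pi)$ down to $(0,\pi/n)$, follows $\alpha+n\beta=\pi$ until it is close to $(\pi,0)$, crosses the sector to $\alpha=\pi$, and rises to $(\pi,\pi)$. It misses the closed set $\mathcal P_\delta$, and it can be approximated by the graph over $[0,\pi]$ of a function as in Fact \ref{pillow}. The set $\mathcal P_\delta$ is invariant under negation and under $2\pi\Z^2$, so the whole graph misses it. This proves Step 2.

\textbf{Step 3: $\widehat F$ is supported in one prime summand of $Y_0$.}
This is clear if $b_1(Y)=0$, so let $b_1(Y)>0$. Then $\pi$ is left-orderable \cite{BRW}, so $\Z[\pi]$ is a domain whose only one-sided units are $\pm g$ for $g\in\pi$. The universal cover of $Y'$ has first homology $\Z[\pi]/\Z[\pi](1+n\ell)=0$. So $1+n\ell$ is a self-adjoint unit of augmentation one. As $\pi$ is torsion-free, $\ell=0$.

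The trace of zero surgery retracts to $Y$, which gives a degree one map $Y_0\to Y$. Let $\wt Y_0$ be the induced $\pi$-cover. Since $\ell=0$, the class $\widehat F$ lifts to a compact cycle $\wt F$, and
\[
H_1(\wt Y_0)=\Z[\pi]\wt\mu,\qquad H_2(\wt Y_0)=\Z[\pi]\wt F,
\]
with $g\wt\mu\cdot\wt F=0$ for $g\ne1$ and $\wt\mu\cdot\wt F=\pm1$.

Suppose that $\widehat F$ is non-zero in two prime summands. Since $Y$ is aspherical, some prime summand maps to $Y$ with non-zero degree. So we can split $Y_0=Z_1\mathbin\#Z_2$ along a sphere $S$ in such a way that $\widehat F$ is non-zero on both sides and $\pi_1(Z_1)$ has finite-index image in $\pi$. Let $\wt Z_1$ be the induced $\pi$-cover of $Z_1$. Its components are one-ended, and $H_1(\wt Z_1)$ injects into $H_1(\wt Y_0)$. A lift of $S$ has class $\xi\wt F$ for some $\xi\in\Z[\pi]$.

If $\xi\ne0$, then intersection with the lifts of $S$ is injective on $H_1(\wt Y_0)$, so $H_1(\wt Z_1)=0$. If $\xi=0$, then the lift of $S$ bounds a compact region, so $\pi_1(Z_2)$ maps trivially to $\pi$. In that case
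\[
\Z[\pi]\cong H_1(\wt Z_1)\oplus\bigl(\Z[\pi]\otimes H_1(Z_2)\bigr).
\]
The second summand is non-zero and $\Z[\pi]$ has no non-trivial idempotents, so again $H_1(\wt Z_1)=0$.

A one-ended oriented 3-manifold with $H_1=0$ has $H_2=H^1_c=0$. The component of $\widehat F$ in $Z_1$ comes from $H_2(\wt Z_1)$, so it vanishes. This contradiction proves Step 3.

\textbf{Step 4: conclusion.}
Suppose $K$ is not the unknot. By Fact \ref{propR}, every prime summand of $Y_0$ is irreducible. The class $\widehat F$ is primitive, so we can choose $w$ on the summand of Step 3 with $w\cdot\widehat F$ odd. Choose $w$ to be admissible on each other summand with $b_1>0$, and zero on the rest. Fact \ref{nonvan} gives $I^w(Y_0)\neq0$, contradicting Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{casea}, \ref{caseb}, \ref{casec} and \ref{cased}, the core of one of the two fillings is null-homotopic. By Proposition \ref{nullprop}, it is the unknot.
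\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
An orientation-preserving homeomorphism of the exteriors that takes meridian to meridian extends to $Y$. If it does not take meridian to meridian, then by Theorem \ref{main} the exteriors have compressible boundary. Since $Y$ is irreducible and is not a lens space, both knots then bound disks, and so they are isotopic. The converse is clear.
\end{proof}

\section{Application to canonical knots}\label{app}

\begin{proof}[Proof of Theorem \ref{geod}]
The manifold $UT(O)$ is aspherical and Seifert fibered over $O$, with Euler number $\pm\chi(O)\neq0$. It satisfies (a) or (b) of Theorem \ref{main}.

If the two exteriors are homeomorphic, preserving orientation, Corollary \ref{cor} gives a homeomorphism of $UT(O)$ taking $\widehat\gamma_1$ to $\widehat\gamma_2$. It preserves the center of the fundamental group, so it induces an automorphism of $\pi_1^{\mathrm{orb}}(O)$. This automorphism takes the conjugacy class of $\gamma_1$ to that of $\gamma_2^{\pm1}$, and it is realized by a homeomorphism of $O$.

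Conversely, a homeomorphism of $O$ induces an equivariant homeomorphism of the circle at infinity. Acting on triples of points, this gives a homeomorphism of $UT(O)$ that permutes the orbits of the geodesic flow. Composing with $v\mapsto-v$ if necessary, it takes $\widehat\gamma_1$ to $\widehat\gamma_2$. It preserves orientation because the Euler number is non-zero.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{APS} M. Atiyah, V. Patodi and I. Singer, \emph{Spectral asymmetry and Riemannian geometry I, II}, Math. Proc. Cambridge Philos. Soc. 77 and 78 (1975).
\bibitem{BL} S. Boyer and D. Lines, \emph{Surgery formulae for Casson's invariant and extensions to homology lens spaces}, J. Reine Angew. Math. 405 (1990).
\bibitem{BRW} S. Boyer, D. Rolfsen and B. Wiest, \emph{Orderable 3-manifold groups}, Ann. Inst. Fourier 55 (2005).
\bibitem{CY} T. Cremaschi and A. Yarmola, \emph{Knots in circle bundles are determined by their complements}, arXiv:2401.02895.
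\bibitem{DL} A. Daemi and T. Lidman, \emph{The knot complement problem for nullhomotopic knots}, preprint.
\bibitem{DLM} A. Daemi, T. Lidman and M. Miller Eismeier, \emph{Filtered instanton homology and cosmetic surgery}, arXiv:2410.21248.
\bibitem{Eft} E. Eftekhary, \emph{Seifert fibered homology spheres with trivial Heegaard Floer homology}, preprint (2009).
\bibitem{FS} R. Fintushel and R. Stern, \emph{Pseudofree orbifolds}, Ann. of Math. 122 (1985).
\bibitem{Fur} M. Furuta, \emph{Homology cobordism group of homology 3-spheres}, Invent. Math. 100 (1990).
\bibitem{Gabai} D. Gabai, \emph{Foliations and the topology of 3-manifolds II}, J. Differential Geom. 26 (1987).
\bibitem{Gai} F. Gainullin, \emph{Heegaard Floer homology and knots determined by their complements}, Algebr. Geom. Topol. 18 (2018).
\bibitem{Gordon} C. Gordon, \emph{Dehn surgery on knots}, Proceedings of the ICM (Kyoto, 1990).
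\bibitem{GL} C. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989).
\bibitem{HK} M. Hedden and P. Kirk, \emph{Chern--Simons invariants, $SO(3)$ instantons, and $\Z/2$ homology cobordism}, in Chern--Simons gauge theory: 20 years after, Amer. Math. Soc. (2011).
\bibitem{HL} J. Hom and T. Lidman, \emph{Dehn surgery and nonseparating two-spheres}, Open Book Series 5 (2022).
\bibitem{IS} K. Ichihara and T. Saito, \emph{Knots in homology lens spaces determined by their complements}, arXiv:2103.16375.
\bibitem{Kirby} R. Kirby (ed.), \emph{Problems in low-dimensional topology}, in Geometric topology (Athens, GA, 1993), Amer. Math. Soc. (1997).
\bibitem{KM04} P. Kronheimer and T. Mrowka, \emph{Dehn surgery, the fundamental group and $SU(2)$}, Math. Res. Lett. 11 (2004).
\bibitem{KM10} P. Kronheimer and T. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. 84 (2010).
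\bibitem{Lid} T. Lidman, \emph{Cosmetic surgeries and the Poincar\'e homology sphere}, arXiv:1902.06801.
\bibitem{LPZ} T. Lidman, J. Pinz\'on-Caicedo and R. Zentner, \emph{Toroidal integer homology three-spheres have irreducible $SU(2)$-representations}, J. Topol. 16 (2023).
\bibitem{Mat} D. Matignon, \emph{On the knot complement problem for non-hyperbolic knots}, Topology Appl. 157 (2010).
\bibitem{MMR} J. Morgan, T. Mrowka and D. Ruberman, \emph{The $L^2$-moduli space and a vanishing theorem for Donaldson polynomial invariants}, International Press (1994).
\bibitem{NZ} W. Neumann and D. Zagier, \emph{A note on an invariant of Fintushel and Stern}, Lecture Notes in Math. 1167 (1985).
\bibitem{Ni} Y. Ni, \emph{Null-homotopic knots have Property R}, Math. Proc. Cambridge Philos. Soc. (2023).
\bibitem{OAI} OpenAI, \emph{Purely cosmetic surgery on knots in the three-sphere}, preprint (2026), github.com/openai/math.
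\bibitem{Rav} H. Ravelomanana, \emph{Knot complement problem for L-space $\Z HS^3$}, arXiv:1505.00239.
\bibitem{Ren} Q. Ren, \emph{Families of cosmetic surgeries}, arXiv:2604.02672.
\bibitem{RM} J. A. Rodr\'iguez-Migueles, \emph{A lower bound for the volumes of complements of periodic geodesics}, arXiv:1711.10757.
\bibitem{Rong} Y. Rong, \emph{Some knots not determined by their complements}, in Quantum topology, World Scientific (1993).
\bibitem{Sca} C. Scaduto, \emph{Instantons and odd Khovanov homology}, J. Topol. 8 (2015).
\bibitem{Sco} P. Scott, \emph{There are no fake Seifert fibre spaces with infinite $\pi_1$}, Ann. of Math. 117 (1983).
\bibitem{Taubes} C. Taubes, \emph{Gauge theory on asymptotically periodic 4-manifolds}, J. Differential Geom. 25 (1987).
\bibitem{Wal} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968).
\end{thebibliography}

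\end{document}
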